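\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ep}{\varepsilon}

\begin{document}

\begin{abstract}
The pseudodifferential operators with symbols in a weighted Sj\"ostrand class $M^{\infty,p}_v$, $0<p\le1$, form an algebra. We show that it is inverse-closed in every quasi-normed algebra containing it if and only if $v$ satisfies the Gelfand--Raikov--Shilov condition. We characterize the weights that admit norm-controlled inversion and find the optimal control for polynomial weights. Without weight and for $p<1$, its logarithm has the exact order $\kappa^{p/(1-p)}$ in the condition number $\kappa$.
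\end{abstract}

\title[Universal spectral invariance and sharp norm control]{Universal Spectral Invariance and Sharp Norm Control for Quasi-Banach Algebras of Matrices and Pseudodifferential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An algebra is spectrally invariant, or inverse-closed, in a larger algebra if it contains the inverse of each of its elements that is invertible there. For pseudodifferential operators the prototypes are the theorems of Beals \cite{Be} for the symbol class $S^0_{0,0}$ and of Sj\"ostrand \cite{Sj} for $M^{\infty,1}$. In both, the larger algebra is $\cB(L^2(\R^d))$. Sj\"ostrand's theorem was extended to weighted classes by Gr\"ochenig \cite{G06} and to $M^{\infty,p}$, $p<1$, by Cordero and Giacchi \cite{CG}.

Gr\"ochenig, Pfeuffer and Toft \cite{GPT} removed the restriction to $L^2$. They proved that if $\fa\in M^{\infty,p}$, $0<p\le1$, and the Weyl operator $\fa^w$ is invertible on one unweighted modulation space $M^q$, $q\ge p$, then the inverse has a symbol in $M^{\infty,p}$.

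This paper answers two questions raised by their theorem. In which algebras may invertibility be tested? And how large can the symbol of the inverse be?

We first fix the notation. A \emph{weight} is an even, locally bounded Borel function $v\ge1$ with $v(0)=1$ and $v(z+z')\le v(z)v(z')$. It satisfies the \emph{GRS condition} if $v(nz)^{1/n}\to1$ for every $z$. For $z=(x,\xi)\in\R^{2d}$ put $\pi(z)f(t)=e^{2\pi i\xi\cdot t}f(t-x)$, $V_gf(z)=\langle f,\pi(z)g\rangle$ and $Jz=(\xi,-x)$. Let $\Psi(z)=2^de^{-2\pi|z|^2}$. For $0<p\le1$, the class $M^{\infty,p}_v$ consists of all $\fa\in\mathcal S'(\R^{2d})$ with
\[
\|\fa\|_{M^{\infty,p}_v}=\Big(\int_{\R^{2d}}\sup_z|V_\Psi\fa(z,J\zeta)|^p\,v(\zeta)^p\,d\zeta\Big)^{1/p}<\infty .
\]
We write $\cA=\cA^p_v$ for the algebra of the Weyl operators
\[
\fa^wf(x)=\iint\fa\Big(\frac{x+y}2,\xi\Big)f(y)e^{2\pi i(x-y)\cdot\xi}\,dy\,d\xi,\qquad \fa\in M^{\infty,p}_v,
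\]
and set $\|\fa^w\|_\cA=\|\fa\|_{M^{\infty,p}_v}$. An \emph{ambient algebra} is any quasi-normed algebra $\cB$ that contains $\cA$ as a subalgebra with the same identity. We assume neither that $\cB$ is complete nor that the inclusion is continuous.

\begin{tm}[Universal spectral invariance]\label{T1}
Let $0<p\le1$, let $v$ satisfy the GRS condition, let $\fa\in M^{\infty,p}_v$, and let $\cB$ be any ambient algebra.
\begin{itemize}
\item[(i)] If $\fa^w$ is invertible in $\cB$, then $(\fa^w)^{-1}=\mathfrak b^w$ with $\mathfrak b\in M^{\infty,p}_v$.
\item[(ii)] If $\cB$ is $p$-normed and $\fa^w$ has a left (right) inverse in $\cB$, then it has a left (right) inverse in $\cA$.
\end{itemize}
If $v$ violates the GRS condition, then $\cA$ is not inverse-closed in $\cB(L^2)$.
\end{tm}

The main theorem of \cite{GPT} is the case $v=1$, $\cB=\cB(M^q)$ of (i). For weighted mixed-norm modulation spaces we obtain the following.

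\begin{cor}[Modulation spaces]\label{C1}
Let $p$, $v$ and $\fa$ be as in Theorem~\ref{T1}. Suppose that $\fa^w$ is bounded below, surjective, or invertible on one space $M^{q_1,q_2}_m(\R^d)$, where $q_1,q_2\in[p,\infty]$ and $m$ is $v$-moderate. Then it has a left, right, or two-sided inverse in $\cA$, respectively. Hence it has the same property on all these spaces.
\end{cor}

The size of the inverse is measured by the optimal control function
\[
\Phi_\cB(\kappa)=\sup\big\{\|T^{-1}\|_\cA:\ T\in\cA,\ \|T\|_\cA\le1,\ \|T^{-1}\|_\cB\le\kappa\big\},\qquad\kappa\ge1,
\]
where $\|T^{-1}\|_\cA=\infty$ if $T^{-1}\notin\cA$. We call $\cB$ \emph{unweighted} if $\sup_z\|\pi(z)\|_\cB<\infty$. For $v=1$ every ambient algebra has this property (Lemma~\ref{auto}).

\begin{tm}[Sharp norm control]\label{T2}
Let $v(z)=(1+|z|)^s$ and let $\cB$ be an unweighted ambient algebra.
\begin{itemize}
\item[(i)] If $s=0$ and $0<p<1$, then
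\[
\Phi_\cB(\kappa)\le\exp\big(C\kappa^{p/(1-p)}\big).
\]
For $\cB=\cB(M^{q_1,q_2})$ with any $q_1,q_2\in[p,\infty]$, also $\Phi_\cB(\kappa)\ge\exp(c\kappa^{p/(1-p)})$ for large $\kappa$.
\item[(ii)] If $s>0$ and $0<p\le1$, then
\[
\Phi_\cB(\kappa)\le C\kappa^\beta,\qquad\beta=1+\frac{s+2d/p}{\min(1,s)} .
\]
For $\cB=\cB(M^q)$ with any $q\in[1,\infty]$, also $\Phi_\cB(\kappa)\ge c\kappa^\beta$ for large $\kappa$.
\end{itemize}
The constants $c,C>0$ depend only on $d,p,s$ and $\cB$.
\end{tm}

For general weights we need a uniform GRS condition. Consider the inequality
\begin{equation}\label{U}
v(z_1+\dots+z_n)\le C_\ep\prod_{i=1}^n\big(1+\ep v(z_i)\big).
\end{equation}
For $p<1$, condition $(\mathrm U_p)$ means that for every $\ep>0$ there is $C_\ep$ such that \eqref{U} holds for all $n$ and all $z_1=\dots=z_n$. Condition $(\mathrm U_1)$ asks the same for arbitrary $z_1,\dots,z_n$, and also that $v(z)\to\infty$ as $|z|\to\infty$.

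\begin{tm}[Weights with norm control]\label{T3}
For $0<p\le1$ and any weight $v$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Phi_{\cB(L^2)}(\kappa)<\infty$ for all $\kappa$;
\item[(ii)] $\Phi_\cB(\kappa)<\infty$ for all $\kappa$ and all unweighted ambient algebras $\cB$;
\item[(iii)] $v$ satisfies $(\mathrm U_p)$.
\end{itemize}
\end{tm}

Thus the unweighted algebra has norm-controlled inversion exactly when $p<1$.

\medskip
\textbf{Methods.} As in \cite{G06,GPT}, a Gabor frame turns the problem into one about convolution-dominated matrices. The device of adding $\mathrm I-P$ to the Gabor matrix is taken from \cite{GPT}. For matrices we use Sj\"ostrand's commutator argument \cite{Sj}, but replace his cut-off functions by exponential weights in the manner of Combes and Thomas \cite{CT}.

The new point is to adapt these weights to the large diagonals of the matrix, and to absorb the remaining diagonals by moving the center of the weight. The result is an explicit envelope for the inverse (Proposition~\ref{env}), from which all upper bounds follow. An ambient algebra enters only through the quasi-norm it induces on operators of rank one. The continuity of $\cA\subseteq\cB$ comes from an argument of Johnson \cite{Jo}.

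\medskip
\textbf{Related results.} For $\cB=\cB(L^2)$, Theorem~\ref{T1}(i) is essentially known. See \cite{G06,CG} and, for matrices with $p<1$ and GRS weights, Dabhi and Solanki \cite{DS}. The role of the GRS condition is discussed in \cite{G07}. Stability of matrices on the scale $\ell^q$ is treated in \cite{SS09,Te,GPT}, and Tessera \cite{Te} obtains left inverses under polynomial decay. The analogue of Theorem~\ref{T1}(i) for $C^*$-algebras inside Banach algebras is due to Goldstein \cite{Go}.

The failure of norm control in $\ell^1(\Z)$ is classical \cite{Ni}. Commutative weighted algebras were studied by El-Fallah, Nikolski and Zarrabi \cite{ENZ} and, for $p<1$, by Aleman and Dahlner \cite{AD}. Their criteria are the precursors of $(\mathrm U_p)$. For scalar convolutions, an upper bound as in Theorem~\ref{T2}(i) can also be extracted from the estimates behind Marcinkiewicz's theorem on Gevrey functions \cite{Ma}. We claim no novelty for scalar convolutions.

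For matrices with $p=1$ and $s>0$, polynomial control in $\cB(\ell^q)$ is due to Fang and Shin \cite{FS}, after \cite{GK,SS19}. In that case our contribution is the matching lower bound and the arbitrary ambient algebra. Shin and Sun \cite{SS19} showed that their exponent is optimal up to a loss of $1+\ep$, and Remark~\ref{gap} closes this gap on $\Z^\nu$.

Two points remain open here. We do not know whether Theorem~\ref{T1}(ii) holds without the assumption that $\cB$ is $p$-normed. We also determine the growth of $\Phi_\cB$ only for polynomial weights.

\medskip
Section~2 contains the preliminaries. Section~3 treats matrices, including the examples for sharpness. Section~4 transfers the results to pseudodifferential operators. Two routine proofs are placed in the appendix.

\section{Preliminaries}

\subsection{Quasi-norms and sequence spaces}
Throughout, $0<p\le1$. A quasi-norm is an \emph{$r$-norm}, $0<r\le1$, if $\|f+f'\|^r\le\|f\|^r+\|f'\|^r$. It is then an $r'$-norm for all $r'\le r$. By the Aoki--Rolewicz theorem, every quasi-norm is equivalent to an $r$-norm for some $r>0$. Quasi-norms on algebras are submultiplicative. The operator quasi-norm induced by $\|\cdot\|_X$ is denoted by the same symbol.

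Let $G=\alpha\Z^\nu$ with $\alpha>0$. We write $\|c\|_{p,v}=\|cv\|_{\ell^p(G)}$ and denote the corresponding space by $\ell^p_v$. Then
\[
\|c\|_1\le\|c\|_{1,v}\le\|c\|_{p,v},\qquad\|c*c'\|_{p,v}\le\|c\|_{p,v}\|c'\|_{p,v}.
\]
The zeroth convolution power of a sequence is $\delta_0$.

\subsection{Weights}
The following facts are proved in the appendix.

\begin{lemma}\label{weights}
Let $v$ be a weight on $\R^\nu$.
\begin{itemize}
\item[(i)] $v(z)\lesssim e^{a|z|}$ for some $a>0$. The GRS condition holds if and only if this is true for every $a>0$.
\item[(ii)] $(\mathrm U_p)$ implies the GRS condition. Each of the two conditions holds on $\R^\nu$ if and only if it holds on $G$.
\end{itemize}
\end{lemma}

\section{Spectral Invariance of Convolution-Dominated Matrices}

\begin{definition}
The \emph{envelope} of $A=(a_{xy})_{x,y\in G}$ is $h_A(k)=\sup_x|a_{x,x-k}|$. We let $\cC^p_v=\cC^p_v(G)$ be the set of all $A$ with $\|A\|_{p,v}:=\|h_A\|_{p,v}<\infty$. A quasi-norm $\|\cdot\|_Y$ on $\ell^p_v$ is \emph{admissible} if
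\[
\|Bc\|_Y\le\|B\|_{p,v}\|c\|_Y,\qquad B\in\cC^p_v,\ c\in\ell^p_v .
\]
\end{definition}

Since $h_{AB}\le h_A*h_B$, the class $\cC^p_v$ is a complete $p$-normed algebra. We identify functions on $G$ with diagonal matrices and write $\tau_kc=c(\cdot-k)$.

Testing with diagonal matrices shows that an admissible quasi-norm is solid: $|c|\le|c'|$ implies $\|c\|_Y\le\|c'\|_Y$. Put
\[
w(k)=\|\tau_k\|_Y,\qquad m(x)=\|\delta_x\|_Y .
\]
Then $w\le v$, $m(x)\le v(x-y)m(y)$ and $\|c\|_Y\le m(0)\|c\|_{p,v}$. By the last inequality, if $\|\cdot\|_Y$ is an $r$-norm, the $r$-triangle inequality extends to series that converge in $\ell^p_v$. We call $\|\cdot\|_Y$ \emph{invariant} if it is an admissible norm with $w=1$. In that case $m$ is constant. An example is $\|\cdot\|_\infty$.

Fix a nonempty set $\Pi\subseteq G$, and let $c_{00}(\Pi)$ denote the sequences with finite support in $\Pi$. We say that $A$ is \emph{$Y$-stable with constant $K$} if
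\[
\|c\|_Y\le K\|Ac\|_Y,\qquad c\in c_{00}(\Pi),
\]
and that $B$ is a \emph{left inverse} of $A$ if $BAc=c$ for these $c$. Section~4 needs only $\Pi=G$. General $\Pi$ covers the relatively separated index sets of \cite{GPT}, because such sets embed into a fine lattice by injections that move points a bounded distance.

\subsection{Lower bounds and left inverses}

\begin{tm}\label{left}
Let $v$ satisfy the GRS condition. If $A\in\cC^p_v$ is $Y$-stable for one admissible $p$-norm, then $A$ has a left inverse in $\cC^p_v$.
\end{tm}

The proof rests on the following pointwise estimate.

\begin{lemma}\label{key}
Let $p\le r\le1$ and let $\|\cdot\|_Y$ be an admissible $r$-norm. Let $A\in\cC^p_v$ be $Y$-stable with constant $K$, and put $h=h_A$. Suppose that a finite set $S\subseteq G$, numbers $\eta_j\ge0$ and a function $E:G\to[0,1]$ with $E(0)=1$ satisfy
\begin{gather}
|E(u)-E(u-j)|\le\eta_jE(u),\qquad u\in G,\ j\in S,\label{reg}\\
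K^r\Big(\sum_{j\in S}\big(h(j)w(j)\eta_j\big)^r+\sum_{j\notin S}\big(h(j)w(j)\big)^r\Big)\le\frac14 .\label{small}
\end{gather}
Put $\gamma=2K^r(hw)^r1_{G\setminus S}$ and $R=\sum_{n\ge0}\gamma^{*n}\in\ell^1$. Then
\[
|mc|^r\le2K^r\,R*E^r*|mAc|^r,\qquad c\in c_{00}(\Pi).
\]
\end{lemma}

\begin{proof}
Let $E_x(y)=E(x-y)$, $F(x)=\|E_xc\|_Y^r$ and $W(x)=\|E_xAc\|_Y^r$. Write $A=A'+A''$, where $A'$ consists of the diagonals indexed by $S$. Then
\[
A(E_xc)=E_xAc+[A',E_x]c+A''(E_xc)-E_xA''c .
\]
By \eqref{reg} with $u=x-y+j$, and since $E_x(y)=E_{x-j}(y-j)$, we have the pointwise bounds
\begin{align*}
|[A',E_x]c|&\le\sum_{j\in S}h(j)\eta_j\,\tau_j(E_x|c|),\\
|A''(E_xc)|&\le\sum_{j\notin S}h(j)\,\tau_j(E_x|c|),\\
|E_xA''c|&\le\sum_{j\notin S}h(j)\,\tau_j(E_{x-j}|c|).
\end{align*}
Apply the stability inequality to $E_xc$. Solidity and \eqref{small} give
\[
F(x)\le K^rW(x)+\tfrac14F(x)+K^r\sum_{j\notin S}\big(h(j)w(j)\big)^rF(x-j).
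\]
Hence $F\le2K^rW+\gamma*F$. Since $F\le\|c\|_Y^r$ is bounded and $\|\gamma\|_1\le1/2$, iteration yields $F\le2K^rR*W$. Finally, $|mc|^r\le F$ by solidity, and $W\le E^r*|mAc|^r$ by the $r$-triangle inequality.
\end{proof}

The function $E(u)=e^{-\ep|u|}$ satisfies \eqref{reg} with $\eta_j=e^{\ep|j|}-1$. We call this the \emph{standard choice}. With it, \eqref{small} can always be achieved by taking first $S$ large and then $\ep$ small.

\begin{prop}[An envelope for the inverse]\label{env}
In Lemma~\ref{key}, let $r=1$ and let $\|\cdot\|_Y$ be invariant. Then $A$ has a left inverse $B$ with
\[
h_B\le2K\,E*R,\qquad R=\sum_{n\ge0}\gamma^{*n},\quad\gamma=2Kh1_{G\setminus S}.
\]
\end{prop}

\begin{proof}
The function $H=2KE*R$ is bounded, and $|c|\le H*|Ac|$ on $c_{00}(\Pi)$. So for $x\in\Pi$ the functional $Ac\mapsto c(x)$ is well defined on $Ac_{00}(\Pi)\subseteq\ell^1$, and it is dominated by the continuous seminorm $e\mapsto\sum_yH(x-y)|e(y)|$. By the Hahn--Banach theorem it extends to $\ell^1$ with the same bound. The extension has the form $e\mapsto\sum_yb_{xy}e(y)$ with $|b_{xy}|\le H(x-y)$. Put $b_{xy}=0$ for $x\notin\Pi$.
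\end{proof}

\begin{proof}[Proof of Theorem~\ref{left}]
\textbf{Step 1: the case $\|\cdot\|_Y=\|\cdot\|_\infty$.} Take $S$ with $\|h1_{G\setminus S}\|_{p,v}\le1/(8K)$, and make the standard choice with $\ep$ so small that \eqref{small} holds for $r=1$. Then $\|\gamma\|_{p,v}\le1/4$, so $R\in\ell^p_v$. Also $E\in\ell^p_v$ by Lemma~\ref{weights}. Proposition~\ref{env} gives a left inverse in $\cC^p_v$.

\textbf{Step 2: passing to $\ell^\infty$.} For general $Y$, apply Lemma~\ref{key} with $r=p$ and the standard choice. Since $R*E^p\in\ell^1$, we get $\|mc\|_\infty\lesssim\|mAc\|_\infty$. Thus, if we put
\[
A_t=m^tAm^{-t},\qquad0\le t\le1,
\]
then $A_1$ is $\ell^\infty$-stable.

\textbf{Step 3: removing $m$.} We have $h_{A_t}\le hv^t$, so $A_t\in\cC^p_{v^{1-t}}$. By dominated convergence with majorant $hv$,
\[
\|h_{A_t-A_1}\|_1\le\sum_kh(k)\sup_{1/v(k)\le\rho\le v(k)}|\rho^t-\rho|\longrightarrow0\qquad(t\to1).
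\]
Hence $A_t$ is $\ell^\infty$-stable for some $t<1$.

Whenever $A_t$ is $\ell^\infty$-stable, Step 1 with the GRS weight $v^{1-t}$ gives a left inverse $B\in\cC^p_{v^{1-t}}$. Let $t'=\max(0,2t-1)$. Then $0\le t-t'\le1-t$, so $m^{t'-t}Bm^{t-t'}$ has an envelope in $\ell^p$. It is a left inverse of $A_{t'}$, and therefore $A_{t'}$ is $\ell^\infty$-stable.

Each such step doubles $1-t$ or reaches $t=0$. So $A=A_0$ is $\ell^\infty$-stable, and Step 1 completes the proof.
\end{proof}

\subsection{Norm control}

\begin{tm}\label{control}
Let $\|\cdot\|_Y$ be invariant. Let $\|A\|_{p,v}\le1$, and let $A$ be $Y$-stable with constant $\kappa\ge1$. Then $A$ has a left inverse $B$ with the following bounds, which do not depend on $A$ or $Y$.
\begin{itemize}
\item[(i)] If $v=1$ and $p<1$, then $\|B\|_{p,v}\le\exp(C_p\kappa^{p/(1-p)})$. The constant $C_p$ does not depend on the dimension.
\item[(ii)] If $v(k)=(1+|k|)^s$ with $s>0$, then $\|B\|_{p,v}\le C\kappa^{1+(s+\nu/p)/\min(1,s)}$.
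\item[(iii)] If $v$ satisfies $(\mathrm U_p)$, then $\|B\|_{p,v}\le C(p,v,\kappa)$.
\end{itemize}
\end{tm}

\begin{proof}
In each case we choose $S$ and $E$ and apply Proposition~\ref{env} with $K=\kappa$.

\textbf{Cases (i) and (iii) for $p<1$.} Define $t$ and $N$ by
\[
t^{1-p}=\frac1{12\kappa},\qquad N=t^{-p}=(12\kappa)^{p/(1-p)},
\]
so that $Nt=1/(12\kappa)$. Let $S=\{j:h(j)v(j)>t\}$. Then $\#S\le N$. For $j\in S$ put $\eta_j=t/h(j)$, and let
\[
E(u)=\sup\Big\{\prod_{j\in S}(1+\eta_j)^{-|n_j|}:\ n_j\in\Z,\ \sum_{j\in S}n_jj=u\Big\},
\]
with $\sup\emptyset=0$. Then $E(0)=1$, and $E(u\pm j)\le(1+\eta_j)E(u)$ for $j\in S$. This implies \eqref{reg}. Condition \eqref{small} holds because
\[
\sum_{j\in S}h(j)\eta_j\le Nt,\qquad\sum_{j\notin S}h(j)\le t^{1-p}\sum_j\big(h(j)v(j)\big)^p\le Nt .
\]

We first estimate $R$. Enumerate $G\setminus S$ and cut the list into maximal consecutive groups, on each of which $\sum(hv)^p\le t^p$. Two consecutive groups together carry more than $t^p$, so the number $M$ of groups is at most $2N+1\le3N$. Thus $\gamma=\gamma_1+\dots+\gamma_M$ with $\|\gamma_i\|_{p,v}\le2\kappa t$. Since convolution is commutative,
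\[
R=\sum_{n_1,\dots,n_M\ge0}\frac{(n_1+\dots+n_M)!}{n_1!\cdots n_M!}\;\gamma_1^{*n_1}*\dots*\gamma_M^{*n_M}.
\]
The coefficient is at most $M^{n_1+\dots+n_M}$, and $2\kappa tM\le1/2$. Hence
\begin{equation}\label{R}
\|R\|_{p,v}^p\le\sum_{n_1,\dots,n_M\ge0}2^{-p(n_1+\dots+n_M)}\le(1-2^{-p})^{-3N}.
\end{equation}

Next, submultiplicativity of $v$ gives
\[
\|E\|_{p,v}^p\le\prod_{j\in S}\sigma_j,\qquad\sigma_j=\sum_{n\in\Z}v(nj)^p(1+\eta_j)^{-p|n|}.
\]
If $v=1$, then $\eta_j<1$ and $\sigma_j\le C_p/\eta_j\le\exp(C_p'\eta_j^{-p})$. Since $\sum_{j\in S}\eta_j^{-p}\le t^{-p}=N$, we obtain $\|E\|_p^p\le e^{C_p'N}$. Together with \eqref{R} and $\kappa\le N^{(1-p)/p}$, this proves (i).

For general $v$, the inequality $hv\le1$ gives $\eta_j\ge tv(j)$. By $(\mathrm U_p)$ with $\ep=t/2$,
\[
\frac{v(nj)}{(1+\eta_j)^{|n|}}\le C_{t/2}\Big(\frac{1+tv(j)/2}{1+tv(j)}\Big)^{|n|}\le C_{t/2}\Big(\frac{1+t/2}{1+t}\Big)^{|n|}.
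\]
So $\sigma_j$ is bounded in terms of $p,v,\kappa$. Since $\#S\le N$, so is $\|E\|_{p,v}$.

\textbf{Case (iii) for $p=1$.} Let $\ep=1/(8\kappa)$. The set $S=\{v\le1/\ep\}$ is finite and independent of $A$, and $\sum_{j\notin S}h(j)\le\ep$. Make the standard choice of $E$ with a rate so small that $\eta_j\le\ep$ on $S$. Then \eqref{small} holds, and $\|E\|_{1,v}$ is finite and independent of $A$. By \eqref{U},
\[
\|\gamma^{*n}\|_{1,v}\le C_\ep\Big(2\kappa\sum_{j\notin S}h(j)\big(1+\ep v(j)\big)\Big)^n\le C_\ep2^{-n}\qquad(n\ge1),
\]
so $\|R\|_{1,v}\le1+C_\ep$.

\textbf{Case (ii).} Put $\theta=\min(1,s)$, $L=(2^{s+3}\kappa)^{1/\theta}$, $S=\{|j|\le L\}$ and $E(u)=e^{-|u|/L}$. On $S$ we have $\eta_j=e^{|j|/L}-1\le2(|j|/L)^\theta$, and off $S$ we have $1\le(|j|/L)^\theta$. So the left side of \eqref{small} is at most $2\kappa L^{-\theta}\le1/4$.

The weight $v_L(k)=(1+|k|/L)^s$ satisfies $v\le L^sv_L$ everywhere and $v_L\le2^sL^{-s}v$ off $S$. Hence $\|\gamma\|_{p,v_L}\le2^{s+1}\kappa L^{-s}\le1/4$, and $\|R\|_{p,v_L}\lesssim1$. Also $\|E\|_{p,v_L}\lesssim L^{\nu/p}$. Therefore
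\[
\|B\|_{p,v}\le2\kappa L^s\|E\|_{p,v_L}\|R\|_{p,v_L}\lesssim\kappa L^{s+\nu/p}.\qedhere
\]
\end{proof}

\subsection{Sharpness}
For the next proposition we rescale to $G=\Z^\nu$, which changes polynomial weights by bounded factors. In $\ell^{q_1,q_2}$ the variables are split into two groups. The first axis belongs to the group with exponent $q_1$.

\begin{prop}\label{examples}
\begin{itemize}
\item[(i)] Let $p<1$ and $n\ge1$. There is a matrix $A$ such that, for all $q_1,q_2\in[p,\infty]$,
\[
\|h_A\|_p\lesssim n^{(1-p)/p},\qquad\|A^{-1}\|_{\cB(\ell^{q_1,q_2})}\le2^{1/p},\qquad\|h_{A^{-1}}\|_p\ge e^{n/p}.
\]
\item[(ii)] Let $v(k)=(1+|k|)^s$ with $s>0$, and let $1\le q\le\infty$. Put $L=2^N$ and $K=L^{\min(1,s)}$. There is a matrix $A$ such that, uniformly in $N\ge1$,
\[
\|A\|_{p,v}\lesssim1,\qquad\|A^{-1}\|_{\cB(\ell^q)}\lesssim K,\qquad\|A^{-1}\|_{p,v}\gtrsim KL^{s+\nu/p}.
\]
\end{itemize}
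\end{prop}

\begin{proof}
(i) Let $t=(2n)^{-1/p}$ and $N=\lceil2e^{1+p}n^{2-p}\rceil$. To each set $I\subseteq\{1,\dots,N\}$ with $n$ elements assign its own multiple $x_I$ of $2^{N+1}$. Consider the distinct points
\[
x_{I,I'}=\Big(x_I+\sum_{j\in I'}2^j\Big)e_1,\qquad I'\subseteq I .
\]
Define $Q\delta_{x_{I,I'}}=t\sum_{j\in I\setminus I'}\delta_{x_{I,I'\cup\{j\}}}$, let $Q\delta_x=0$ at all other points, and put $A=\mathrm I-Q$. The envelope of $Q$ equals $t$ at the $N$ points $2^je_1$ and vanishes elsewhere. So $\|h_A\|_p^p=1+N/(2n)\lesssim n^{1-p}$.

The matrix $Q/t$ is a sum of $n$ partial permutations of the first axis: the $l$-th one adds the $l$-th element of $I$. Each is a contraction on the $p$-normed space $\ell^{q_1,q_2}$. Hence $\|Q\|^p\le nt^p=1/2$ and $\|A^{-1}\|^p\le2$ on that space.

The entry of $A^{-1}=\sum_lQ^l$ at $(x_{I,I},x_{I,\emptyset})$ is $n!\,t^n$, and different sets $I$ give different diagonals. Therefore
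\[
\|h_{A^{-1}}\|_p^p\ge\binom Nn(n!\,t^n)^p\ge\Big(\frac Nn\Big)^n\Big(\frac ne\Big)^{np}(2n)^{-n}\ge e^n .
\]

(ii) We specify a set of steps $j$, each with a cost $\rho(j)\ge1$.
\begin{itemize}
\item If $s\ge1$, the steps are $e_1,\dots,e_\nu$, with cost $1$.
\item If $s<1$, the steps are $2^le_i$ with $0\le l<N$, with cost $(2^lL)^{s/2}$.
\end{itemize}
In both cases $\sum_j(v(j)/\rho(j))^p\lesssim1$. Each $k$ in the cube $\Omega=\{0,\dots,L-1\}^\nu$ is the end of a monotone path $0=x_0,\dots,x_n=k$ of total cost $\lesssim K$. For $s<1$, use the binary expansions of the coordinates.

Fix such a path. Put $\rho_i=\rho(x_i-x_{i-1})$ for $1\le i\le n$, and $\rho_0=\rho_{n+1}=K$. With $1/q+1/q'=1$, define a matrix on the path by
\[
b_{x_ix_l}=\rho_{i+1}^{1/q}\,\rho_l^{1/q'}\quad(0\le l\le i\le n),\qquad b_{x_ix_l}=0\quad(l>i).
\]
By H\"older's inequality its norm on $\ell^q$ is at most $\sum_{i=0}^{n+1}\rho_i\lesssim K$. Moreover $b_{k0}=K$. Its inverse is bidiagonal. The diagonal entries are $\rho_{i+1}^{-1/q}\rho_i^{-1/q'}\le1$, and the entry at $(x_i,x_{i-1})$ is $-1/\rho_i$.

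Place these bidiagonal blocks, one for each $k\in\Omega$, in disjoint translates of $\Omega$, and let $A$ be the identity elsewhere. Then $h_A(0)\le1$, $h_A(j)\le1/\rho(j)$ for the steps $j$, and $h_A$ vanishes otherwise. Finally $h_{A^{-1}}\ge K$ on $\Omega$. The three estimates follow.
\end{proof}

\begin{rem}\label{gap}
For $s\ge1$ the matrices in (ii) have bandwidth one, and $h_{A^{-1}}\ge K$ on a cube of side $K$. So on $\Z^\nu$ they also show that the exponent in the inversion theorem of \cite{SS19} for Beurling algebras cannot be lowered.
\end{rem}

\begin{prop}\label{necessary}
\begin{itemize}
\item[(i)] If $\cC^p_v$ is inverse-closed in $\cB(\ell^2)$, then $v$ satisfies the GRS condition on $G$.
\item[(ii)] Suppose that $\|A^{-1}\|_{p,v}$ is bounded on every set of matrices on which $\|A\|_{p,v}$ and $\|A^{-1}\|_{\cB(\ell^2)}$ are bounded. Then $v$ satisfies $(\mathrm U_p)$ on $G$.
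\end{itemize}
\end{prop}

\begin{proof}
For $k\ne0$ and $0<t<1$, the inverse of $A=\mathrm I-t\tau_k$ on $\ell^2$ has the entries $t^n$ on the diagonal $nk$. So $t^nv(nk)\le\|A^{-1}\|_{p,v}$, which gives (i).

Now take $t=(1+\ep v(k))^{-1}$. Then $\|A\|_{p,v}^p\le1+\ep^{-p}$ and $\|A^{-1}\|_{\cB(\ell^2)}\le1+1/\ep$. Under the hypothesis of (ii) we get $v(nk)\le C_\ep(1+\ep v(k))^n$. This proves (ii) for $p<1$, and it gives the GRS condition for $p=1$.

Let $p=1$. To show that $v\to\infty$ we use the classical Wiener--Pitt construction, cf.\ \cite{Ni}. Suppose that $v\le M$ on an infinite set. Fix $n$, and choose nonzero $k_1,\dots,k_N$ in this set with $|k_{l+1}|>2n|k_l|$. Put
\[
f=\frac i{2N}\sum_{l=1}^N(\delta_{k_l}+\delta_{-k_l}),\qquad f_n=\sum_{j=0}^{n-1}f^{*j}.
\]
Convolution by $f$ is skew-adjoint, so convolution by $\delta_0-f$ has an inverse of norm at most $1$ on $\ell^2$. Also $\|f\|_{1,v}\le M$.

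Let $Z_j$ be the set of sums of $j$ terms $\pm k_l$ with distinct $l$. The sets $Z_0,\dots,Z_{n-1}$ are disjoint. The probability measure $|f^{*j}|$ gives $Z_j$ mass at least $\prod_{l<j}(1-l/N)$. Hence $\|f_n\|_1\ge n/2$ for large $N$. Since $(\delta_0-f)*f_n=\delta_0-f^{*n}$, we obtain $\|(\delta_0-f)^{-1}\|_1\ge n/4$. As $n$ is arbitrary, this contradicts the hypothesis.

It remains to prove \eqref{U}. Let $M=e/\ep$, and suppose first that $v(k_i)\ge2M$ for $1\le i\le n$. The sequence $f=\frac Mn\sum_i\delta_{k_i}/v(k_i)$ has $\|f\|_1\le1/2$ and $\|f\|_{1,v}=M$. Therefore
\[
C_\ep\ge\|(\delta_0-f)^{-1}\|_{1,v}\ge\|f^{*n}\|_{1,v}\ge n!\Big(\frac Mn\Big)^n\frac{v(\sum k_i)}{\prod v(k_i)}\ge\frac{v(\sum k_i)}{\prod\ep v(k_i)} .
\]
The set $\{v<2M\}$ is bounded. By Lemma~\ref{weights}(i), a sum of $n'$ of its points has weight at most $C'_\ep(1+\ep)^{n'}$. Splitting a general sum into these two kinds of terms gives \eqref{U}.
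\end{proof}

\section{Spectral Invariance of Pseudodifferential Operators}

\subsection{Gabor frames and modulation spaces}
Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$, so that $|V_\varphi\varphi(z)|=e^{-\pi|z|^2/2}$. Fix $a\ge1$ with $v(z)\lesssim e^{a|z|}$. Choose an integer $n_0$ so large that the lattices $\Gamma=n_0\Z^{2d}\subseteq\Lambda=n_0^{-1}\Z^{2d}$ satisfy
\[
\sum_{0\ne\mu\in\Gamma}e^{-\pi|\mu|^2/2}e^{4a|\mu|}<1 .
\]
By Janssen's representation \cite[Ch.~7]{G01}, the frame operator of $\{\pi(\lambda)\varphi\}_{\lambda\in\Lambda}$ is
\[
S_\varphi=n_0^{2d}\sum_{\mu\in\Gamma}\langle\varphi,\pi(\mu)\varphi\rangle\pi(\mu).
\]
The binomial series then shows that
\begin{equation}\label{window}
g:=S_\varphi^{-1/2}\varphi=\sum_{\mu\in\Gamma}c_\mu\pi(\mu)\varphi,\qquad\sum_\mu|c_\mu|e^{4a|\mu|}<\infty .
\end{equation}
In particular $|V_\varphi g(z)|\lesssim e^{-4a|z|}$. The system $\{\pi(\lambda)g\}_{\lambda\in\Lambda}$ is a Parseval frame. By the Wexler--Raz relations \cite[Ch.~7]{G01}, the system $\{\pi(\mu)g\}_{\mu\in\Gamma}$ is orthogonal. The choice of $g$ does not depend on $p$. Put
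\[
C_gf=\big(\langle f,\pi(\lambda)g\rangle\big)_{\lambda\in\Lambda},\qquad D_g=C_g^*,\qquad P=C_gD_g .
\]
Then $D_gC_g=\mathrm I$ and $P^2=P$.

A positive measurable function $m$ is \emph{$v$-moderate} if $m(z+z')\lesssim m(z)v(z')$. Let $M^1_v=\{f\in L^2:vV_\varphi f\in L^1\}$. The quasi-Banach space $M^{q_1,q_2}_m$ consists of all $f$ in the antidual of $M^1_v$ with $mV_\varphi f\in L^{q_1,q_2}$. We omit $m$ if $m=1$, and we write $M^q=M^{q,q}$. We use the following result from \cite{GS,To}: the maps
\begin{equation}\label{gabor}
C_g:M^{q_1,q_2}_m\to\ell^{q_1,q_2}_m(\Lambda),\qquad D_g:\ell^{q_1,q_2}_m(\Lambda)\to M^{q_1,q_2}_m
\end{equation}
are bounded, and $D_gC_g=\mathrm I$ on $M^{q_1,q_2}_m$.

\subsection{Matrix formulation}
The next lemma is the almost diagonalization of \cite{G06}; see \cite{CG,GPT} for $p<1$. The appendix contains a proof for our weights.

\begin{lemma}\label{diag}
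If $T\in\cA$, then $M(T):=C_gTD_g\in\cC^p_v(\Lambda)$ and $\|M(T)\|_{p,v}\lesssim\|T\|_\cA$. If $B\in\cC^p_v(\Lambda)$, then $D_gBC_g\in\cA$ and $\|D_gBC_g\|_\cA\lesssim\|B\|_{p,v}$. Moreover, $\pi(z)\in\cA$ and $\|\pi(z)\|_\cA\lesssim v(z)$.
\end{lemma}

Thus $P=M(\mathrm I)\in\cC^p_v$, and $T\mapsto M(T)$ is an isomorphism of $\cA$ onto $P\cC^p_vP$ with inverse $B\mapsto D_gBC_g$. We note three consequences.
\begin{itemize}
\item $\cA$ is a complete algebra and is closed under adjoints.
\item For $r\le p$, truncation of matrices shows that $\cA^r_v$ is dense in $\cA^p_v$.
\item For $q_1,q_2\in[p,\infty]$, the algebra $\cA$ acts boundedly on the $p$-normed space $M^{q_1,q_2}_m$ by $T=D_gM(T)C_g$. This follows from \eqref{gabor} and Young's inequality $\ell^p_v*\ell^{q_1,q_2}_m\subseteq\ell^{q_1,q_2}_m$.
\end{itemize}

Let $\cM=\cM^p_v=D_g\ell^p_v$. This is a dense, $\cA$-invariant subspace of $L^2$, and it lies in all the modulation spaces just mentioned. For $f=D_gc\in\cM$, the operator $f\otimes g:=\langle\cdot,g\rangle f$ equals $D_gBC_g$, where $B$ has column $0$ equal to $c$ and all other columns zero. Hence
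\begin{equation}\label{rank}
f\otimes g\in\cA,\qquad\|f\otimes g\|_\cA\lesssim\|c\|_{p,v}.
\end{equation}

\subsection{Automatic continuity}

\begin{lemma}\label{auto}
Every submultiplicative quasi-norm $\|\cdot\|'$ on $\cA$ satisfies $\|T\|'\lesssim\|T\|_\cA$.
\end{lemma}

\begin{proof}
We follow \cite{Jo}. The cosets $\Gamma_j=2^jn_0e_1+2^{j+1}\Gamma$, $j\ge1$, are disjoint subsets of $\Gamma$. So the operators $Q_j=\|g\|_2^{-2}D_g1_{\Gamma_j}C_g\in\cA$ are nonzero, mutually orthogonal projections.

We claim that for some $j$ we have $\|TQ_j\|'\lesssim\|T\|_\cA$ for all $T\in\cA$. Otherwise there are $T_j$ with $\|T_jQ_j\|_\cA\le2^{-j}$ and $\|T_jQ_j\|'>j\|Q_j\|'$. Then $T=\sum_jT_jQ_j\in\cA$ satisfies $TQ_j=T_jQ_j$. Hence $\|T\|'>j$ for all $j$, which is impossible.

Fix such a $j$. The lattice $\Lambda$ is a disjoint union of finitely many translates $\lambda_l+\Gamma_j$. Therefore $\mathrm I=\|g\|_2^2\sum_l\pi(\lambda_l)Q_j\pi(\lambda_l)^*$, and
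\[
\|T\|'\lesssim\sum_l\|T\pi(\lambda_l)Q_j\|'\,\|\pi(\lambda_l)^*\|'\lesssim\|T\|_\cA.\qedhere
\]
\end{proof}

A \emph{module quasi-norm} is a quasi-norm $\|\cdot\|_X$ on $\cM$ for which every $T\in\cA$ is bounded. By Lemma~\ref{auto}, it satisfies $\|T\|_X\lesssim\|T\|_\cA$.

\subsection{Spectral invariance}

\begin{prop}\label{transfer}
Let $v$ satisfy the GRS condition, let $\|\cdot\|_X$ be a module $p$-norm, and let $T\in\cA$. Suppose that $\|f\|_X\le K\|Tf\|_X$ on $\cM$, where $K\ge1$.
\begin{itemize}
\item[(i)] $T$ has a left inverse in $\cA$.
\item[(ii)] Suppose also that $\|\cdot\|_X$ is a norm, $\sup_{k\in\Lambda}\|\pi(k)\|_X<\infty$ and $\|T\|_\cA\le1$. Then in each case of Theorem~\ref{control}, $T$ has a left inverse whose quasi-norm in $\cA$ is at most $C$ times the bound given there for $\nu=2d$ and $\kappa=CK$. Here $C$ does not depend on $T$ or $K$.
\end{itemize}
\end{prop}

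\begin{proof}
For $c\in\ell^p_v(\Lambda)$ define
\[
\|c\|_Y=\sup\{\|D_gBc\|_X:\ \|B\|_{p,v}\le1\}.
\]
This is finite by \eqref{rank}, because $f=\|g\|_2^{-2}(f\otimes g)g$. It is positive for $c\ne0$, as we see by taking $B=1_{\{\lambda\}}$. So it is an admissible $p$-norm, and it is a norm if $\|\cdot\|_X$ is. Furthermore,
\[
\|D_gc\|_X\le\|c\|_Y,\qquad\|C_gf\|_Y\lesssim\|f\|_X,
\]
where the second estimate uses Lemmas~\ref{diag} and~\ref{auto}.

Let $A=M(T)+\mathrm I-P\in\cC^p_v$. Then
\[
D_gA=TD_g,\qquad AC_g=C_gT,\qquad(\mathrm I-P)A=\mathrm I-P .
\]
It follows that $\|(\mathrm I-P)c\|_Y\lesssim\|Ac\|_Y$ and
\[
\|Pc\|_Y\lesssim\|D_gc\|_X\le K\|D_gAc\|_X\le K\|Ac\|_Y .
\]
So $A$ is $Y$-stable with constant $\lesssim K$. By Theorem~\ref{left} it has a left inverse $B\in\cC^p_v$. Then $(D_gBC_g)T=D_gBAC_g=\mathrm I$, which proves (i).

For (ii), note that $\pi(k)D_g=D_g\tilde\tau_k$ for $k\in\Lambda$, where $\tilde\tau_k$ is $\tau_k$ times a unimodular diagonal matrix. Conjugation by $\tilde\tau_k$ preserves envelopes, and
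\[
D_gB\tilde\tau_kc=\pi(k)D_g(\tilde\tau_k^{-1}B\tilde\tau_k)c .
\]
Hence $\|\tau_kc\|_Y=\|\tilde\tau_kc\|_Y\le\|\pi(k)\|_X\|c\|_Y$. So $c\mapsto\sup_k\|\tau_kc\|_Y$ is an equivalent invariant norm. Since $\|A\|_{p,v}\lesssim1$, Theorem~\ref{control} applies to a fixed multiple of $A$, and Lemma~\ref{diag} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(i) and (ii)]
Let $T=\fa^w$. For $f\in\cM$ put
\[
\|f\|_X=\|f\otimes g\|_\cB,\qquad\|f\|_{X'}=\|(f\otimes g)^*\|_\cB .
\]
These are module quasi-norms, since $\|T'\|_X\le\|T'\|_\cB$ and $\|T'^*\|_{X'}\le\|T'\|_\cB$ for $T'\in\cA$. If $T$ has a left inverse, respectively a right inverse, of quasi-norm $K$ in $\cB$, then
\begin{equation}\label{lower}
\|f\|_X\le K\|Tf\|_X,\qquad\text{respectively}\qquad\|f\|_{X'}\le K\|T^*f\|_{X'}.
\end{equation}
If $\cB$ is $p$-normed, so are $X$ and $X'$. Proposition~\ref{transfer}, applied to $T$ or $T^*$, proves (ii).

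For (i), both inequalities in \eqref{lower} hold with $K=\|T^{-1}\|_\cB$. Let $C_0$ be the constant in the quasi-triangle inequality of $\cB$. Choose $r\le p$ such that the quasi-norm of $\cB$ is equivalent to an $r$-norm. By density and Lemma~\ref{auto}, there is $T_0\in\cA^r_v$ with $\|T-T_0\|_\cB\le1/(4C_0K)$. Then \eqref{lower} holds for $T_0$ with $2C_0K$ in place of $K$.

Apply Proposition~\ref{transfer} with exponent $r$, on $\cM^r_v\subseteq\cM$, to $T_0$ and to $T_0^*$. It shows that $T_0$ is invertible in $\cA^r_v\subseteq\cA$. So $T_0$ is a bijection of $\cM$, and $\|T_0^{-1}\|_X\le2C_0K$.

We now convexify. Put
\[
\|f\|_Z=\inf\Big\{\sum_{i=1}^n\|f_i\|_X:\ n\ge1,\ f_i\in\cM,\ f=\sum_{i=1}^nf_i\Big\}.
\]
This is a seminorm, and $\|T'\|_Z\le\|T'\|_X$ for all $T'\in\cA$. The rank-one operators $(\pi(\lambda)g\otimes g)^*$ belong to $\cA$. Hence the functionals $\langle\cdot,\pi(\lambda)g\rangle$ are bounded for $\|\cdot\|_X$, and therefore for $\|\cdot\|_Z$. So $\|\cdot\|_Z$ is a module norm, and it does not depend on $T$. From
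\[
\|f\|_Z\le2C_0K\|T_0f\|_Z\le2C_0K\|Tf\|_Z+\tfrac12\|f\|_Z
\]
we obtain
\begin{equation}\label{Z}
\|f\|_Z\le4C_0\|T^{-1}\|_\cB\,\|Tf\|_Z,\qquad f\in\cM .
\end{equation}
By Proposition~\ref{transfer}, $T$ has a left inverse in $\cA$, and this must be $T^{-1}$.
\end{proof}

The last assertion of Theorem~\ref{T1} is proved in the next subsection.

\begin{proof}[Proof of Corollary~\ref{C1}]
The quasi-norm $\|\cdot\|$ of $M^{q_1,q_2}_m$ restricts to a module $p$-norm on $\cM$. If $T=\fa^w$ is bounded below, Proposition~\ref{transfer} gives a left inverse.

If $T$ is surjective, the open mapping theorem gives $K$ such that every $e\in M^{q_1,q_2}_m$ equals $Te'$ for some $e'$ with $\|e'\|\le K\|e\|$. The module norm $\|f\|_X=\sup_{\|e\|\le1}|\langle e,f\rangle|$ then satisfies $\|f\|_X\le K\|T^*f\|_X$. So $T^*$ has a left inverse in $\cA$, and $T$ has a right inverse.

An invertible $T$ has both. These inverses act boundedly on all the spaces in question.
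\end{proof}

\subsection{Norm control}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{T2} and \ref{T3}]
If $\cB$ is unweighted, then $\sup_z\|\pi(z)\|_Z\le\sup_z\|\pi(z)\|_\cB<\infty$. So \eqref{Z} and Proposition~\ref{transfer}(ii) give the upper bounds of Theorem~\ref{T2}. With Lemma~\ref{weights}, they also give (iii)$\Rightarrow$(ii) in Theorem~\ref{T3}. The implication (ii)$\Rightarrow$(i) is trivial.
\end{proof}

\begin{proof}[Proof of the remaining assertions]
The map $U=\|g\|_2^{-1}D_g|_{\ell^2(\Gamma)}$ is an isometry. So
\[
\Theta(A)=UAU^*+\mathrm I-UU^*
\]
is multiplicative on $\cB(\ell^2(\Gamma))$ and preserves the identity. The matrix $A$ is a submatrix of $\|g\|_2^{-2}M(\Theta(A))$. By Lemma~\ref{diag} and \eqref{gabor},
\begin{gather*}
\|A\|_{p,v}\lesssim\|\Theta(A)\|_\cA\lesssim1+\|A\|_{p,v},\\
\|\Theta(A)\|_{\cB(M^{q_1,q_2})}\lesssim1+\|A\|_{\cB(\ell^{q_1,q_2})}.
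\end{gather*}
Hence, if $\cA$ is inverse-closed in $\cB(L^2)$, then $\cC^p_v(\Gamma)$ is inverse-closed in $\cB(\ell^2)$.

Next let $K_1,K_2\ge1$, $\|A\|_{p,v}\le K_1$ and $\|A^{-1}\|_{\cB(\ell^{q_1,q_2})}\le K_2$. Testing with $T=\Theta(A)/(CK_1)$ gives
\begin{equation}\label{test}
\Phi_{\cB(M^{q_1,q_2})}(C'K_1K_2)\gtrsim\|A^{-1}\|_{p,v}.
\end{equation}
Since $M^2=L^2$, Proposition~\ref{necessary} and Lemma~\ref{weights}(ii) now yield the last assertion of Theorem~\ref{T1} and the implication (i)$\Rightarrow$(iii) of Theorem~\ref{T3}.

Finally, insert the matrices of Proposition~\ref{examples} into \eqref{test}. We obtain
\[
\Phi_\cB\big(Cn^{(1-p)/p}\big)\gtrsim e^{n/p}\qquad\text{and}\qquad\Phi_\cB(CK)\gtrsim K^\beta,
\]
respectively, where $n\ge1$ and $K=2^{N\min(1,s)}$. As $\Phi_\cB$ is nondecreasing, the lower bounds of Theorem~\ref{T2} follow.
\end{proof}

\begin{rem}
The restriction to unweighted $\cB$ cannot be dropped. Let $v(z)=(1+|z|)^s$ with $s>0$, and let $k_j=jn_0e_1\in\Gamma$. Define $A\delta_{k_j}=\delta_{k_{j-1}}$ for $1\le j\le n$ and $A\delta_0=\delta_{k_n}/v(k_n)$, and let $A$ be the identity elsewhere. Then $\|A\|_{p,v}$ and $\|A^{-1}\|_{\cB(\ell^2_v)}$ are bounded in $n$, while $\|A^{-1}\|_{p,v}\ge v(k_n)^2$. Applying $\Theta$ shows that $\Phi_{\cB(M^2_v)}(\kappa)=\infty$ for large $\kappa$.
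\end{rem}

\appendix
\section{Proofs of two auxiliary results}

\begin{proof}[Proof of Lemma~\ref{weights}]
Write $z=k+y$ with $k\in G$ and $|y|\le b:=\alpha\sqrt\nu$, and let $b'=\sup_{|y|\le b}v(y)$. If $k=\alpha(n_1,\dots,n_\nu)$, then $v(z)\le b'\prod_iv(n_i\alpha e_i)$. This gives $v(z)\lesssim e^{a|z|}$ for some $a$. If the GRS condition holds on $G$, it gives the same for every $a>0$, and this in turn implies the GRS condition on $\R^\nu$.

Condition $(\mathrm U_p)$ yields $\limsup_nv(nz)^{1/n}\le1+\ep v(z)$ for every $\ep>0$, hence the GRS condition.

Suppose that $(\mathrm U_p)$ holds on $G$. Decompose $z_i=k_i+y_i$ as above, in the same way for equal $z_i$. For every $\delta>0$,
\[
v\Big(\sum z_i\Big)\le v\Big(\sum y_i\Big)v\Big(\sum k_i\Big)\le C_\delta\prod_ie^{\delta b}\big(1+\delta b'v(z_i)\big).
\]
Since $v\ge1$, each factor is at most $1+\ep v(z_i)$ when $\delta$ is small. Finally, $v(z)\ge v(k)/b'$, so $v\to\infty$ on $G$ implies $v\to\infty$ on $\R^\nu$.
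\end{proof}

\begin{proof}[Proof of Lemma~\ref{diag}]
Every bounded operator on $L^2$ has a Weyl symbol in $\mathcal S'$, and symbols in $M^{\infty,p}_v\subseteq M^{\infty,1}$ give bounded operators \cite{Sj}. For $T=\fa^w$, \cite[Lemma~3.1]{G06} states that
\[
|\langle T\pi(z)\varphi,\pi(z+\zeta)\varphi\rangle|=|V_\Psi\fa(z+\zeta/2,J\zeta)|.
\]
Let $H_T(\zeta)$ be the supremum of this quantity over $z$. Then $\|T\|_\cA=\|vH_T\|_{L^p}$. The claim on $\pi(z)$ follows from $H_{\pi(z)}(\zeta)=e^{-\pi|\zeta-z|^2/2}$.

Since $\Psi$ is a Gaussian, subharmonicity gives \cite[Lemma~2.3]{GS}
\[
|V_\Psi\fa(Z)|^p\lesssim\int_{|Z'|\le1}|V_\Psi\fa(Z+Z')|^p\,dZ',\qquad Z\in\R^{4d}.
\]
Hence $H_T(\zeta)^p\lesssim\int_{|\zeta'|\le1}H_T(\zeta+\zeta')^p\,d\zeta'$, and so $\|H_T|_\Lambda\|_{p,v}\lesssim\|T\|_\cA$. By \eqref{window},
\[
|M(T)_{\lambda\rho}|\le\sum_{\mu,\mu'\in\Gamma}|c_\mu||c_{\mu'}|\,H_T(\lambda-\rho+\mu'-\mu).
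\]
As $(c_\mu)\in\ell^p_v$, this proves the first assertion.

For $T=D_gBC_g$, the decay of $V_\varphi g$ gives
\[
H_T(\zeta)\lesssim\sup_z\sum_{k,\rho\in\Lambda}h_B(k)\,e^{-4a|z+\zeta-k-\rho|}e^{-4a|\rho-z|}\lesssim\sum_{k\in\Lambda}h_B(k)\,e^{-2a|\zeta-k|}.
\]
Take $p$-th powers, use $v(\zeta)\lesssim v(k)e^{a|\zeta-k|}$, and integrate. This gives $\|T\|_\cA\lesssim\|B\|_{p,v}$.
\end{proof}

\end{document}
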